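\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Theo}[subsubsection]{Theorem}
\newtheorem{Prop}[subsubsection]{Proposition}
\newtheorem{Lemm}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{fact}[subsubsection]{Fact}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Fpt}{\F_p(\!(t)\!)}

\title[Local fields with Frobenius]{Local fields with Frobenius and the cokernel of a linear operator}
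\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By work of Ax and Kochen, one can decide which sentences of the language of rings hold in $\Fpt$ for all large $p$. We show that this fails once the Frobenius map is named: the resulting theory is \textit{undecidable} and has no recursive axiomatization. The reason is general. Consider a valued field with infinitely many constants for a non-zero derivation (in characteristic $0$) or for a continuous endomorphism of infinite order. Such a field is undecidable as soon as one separable linear operator has non-dense image. As a consequence, we determine which Hahn differential and difference fields of characteristic $0$ are decidable, when the operator is non-zero, respectively of infinite order. The linear surjectivity hypothesis of the Ax-Kochen-Ershov theorems for these fields turns out to be necessary.
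\end{abstract}

\maketitle

\section*{Introduction}
Let $K$ be a field with a derivation or an endomorphism $\delta$, and let
$$\Lambda=\ell_0+\ell_1\delta+\dots+\ell_r\delta^r \qquad (\ell_j\in K)$$
be a linear operator. The projection $K\to K/\Lambda(K)$ is a kind of residue map. For $K=\C(\!(t)\!)$ and $\Lambda=t\frac{d}{dt}$, it is the \textit{total residue} map $\res:\sum c_it^i\mapsto c_0$. Kartas \cite{Kar} proved that $(k(\!(t)\!),\res)$ is undecidable for every infinite field $k$. There are two reasons to ask what happens for other cokernels:
\begin{enumerate}
\item The decidability of $\Fpt$ is a long-standing open problem. The limit $p\to\infty$ is decidable \cite{AK,Ax}, but it forgets the Frobenius map $x\mapsto x^p$, which is the source of the difficulty. It is natural to keep this map as a function symbol $\sigma$. For algebraically closed fields the limit theory is then still decidable, by a theorem of Hrushovski \cite{Hr1}; see \cite{Azg,DH} for algebraically and separably closed valued fields. In $\Fpt$, however, the operator $\sigma-1$ has a large cokernel.
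\item The Ax-Kochen-Ershov theorems for valued differential and difference fields \cite{Sca,BMS,AvdD,DO,ADH} assume that linear operators on the residue field are \textit{surjective}. One would like to know whether a decidable theory is possible without this assumption.
\end{enumerate}

The \textit{asymptotic theory} of a family of structures indexed by primes is the set of sentences true in all but finitely many of them. We write $L_\delta$ for the language of rings with a symbol for $\delta$. Our first result is the following:

\begin{Main}\label{thmA}
The asymptotic $L_\sigma$-theory of the fields $\Fpt$, with $\sigma$ interpreted as $x\mapsto x^p$, is \textit{undecidable}. Its $\exists\forall\exists$-fragment is already undecidable. The full theory is $\Sigma^0_2$-hard, so it has no recursive axiomatization.
\end{Main}

Undecidability also holds for the perfect hulls of these fields, for $\overline{\F}_p(\!(t)\!)$, and for every family of non-trivially valued henselian fields with Artin-Schreier extensions (Corollary \ref{henselian}). Behind this lies a criterion which has nothing to do with local fields:

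\begin{Main}\label{thmB}
Let $K$ be a non-trivially valued field and let $\delta$ be either
\begin{enumerate}[label=(\roman*)]
\item a non-zero derivation, where $K$ has characteristic $0$, or
\item a continuous endomorphism of infinite order with infinite fixed field.
\end{enumerate}
Suppose that some non-zero linear operator $\Lambda$, with $\ell_0\neq0$ in case (ii), has non-dense image. Then $K$ is hereditarily undecidable in $L_\delta$.
\end{Main}

Here \textit{hereditarily} means that every subtheory is undecidable too. The valuation is not part of the language, it need not be henselian, and the cokernel may have any dimension. Together with the positive results cited above, Theorem \ref{thmB} settles question (2) for Hahn fields (see \S\ref{hahnsec} for the definitions):

\begin{Main}\label{thmC}
Let $k$ have characteristic $0$ and let $\Gamma\neq0$. Let $K=k(\!(t^\Gamma)\!)$ be a Hahn differential field with non-zero derivation, or a Hahn difference field with an automorphism of infinite order. Then $(K,v,\delta)$ is decidable if and only if $k$ and $\Gamma$ are decidable and $k$ is linearly surjective.
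\end{Main}

We also show that the field of meromorphic germs is undecidable with the action of any non-periodic holomorphic germ, and that $\Q_p(\mu_{p^\infty})$ is undecidable with any Galois automorphism of infinite order.

The idea of evaluating a residue on $\frac{a}{1-by}$, with $y$ ranging over the constants, is taken from \cite{Kar}. The idea of deriving undecidability from finite sets of constants goes back at least to Cherlin \cite{Che}. Kartas' argument uses that $\res$ discards all coefficients of a series except one. It adapts to $\F_p(\!(t^\Q)\!)$, where the cokernel of $\sigma-1$ is $\F_p$. For $\Fpt$ that cokernel is infinite-dimensional. The map $\res$ is still definable for each $p$, by Becker-Denef-Lipshitz \cite{BDL}, but their formula has $p$ quantifiers and does not pass to the limit.

We use instead a reduction of poles, in the manner of Hermite \cite{Her} and Abramov \cite{Abr}. Modulo $\Lambda(K)$, suitable rational functions of $y$ of arbitrarily large degree collapse to expressions of bounded size. A related use of Artin-Schreier equations, yielding the independence property, appears in \cite{KSW}. For undecidability of expansions of a single field $\F_q(\!(t)\!)$, see \cite{BDL,Git}.

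We do \textit{not} settle the decidability of $\Fpt$ for a fixed prime $p$. Remark \ref{fixedp} shows where the method stops.

\section{Fields with a linear operator}

\subsection{The setting}

\begin{definition}
An \textit{operator field} is a pair $(K,\delta)$ of one of the following types:
\begin{enumerate}
\item[(D)] $K$ has characteristic $0$ and $\delta=\partial$ is a non-zero derivation.
\item[(E)] $\delta=\sigma$ is a field endomorphism with $\sigma^m\neq\mathrm{id}$ for all $m\geq1$.
\end{enumerate}
Its \textit{constant field} $C$ is the kernel of $\partial$, respectively the fixed field of $\sigma$. A \textit{linear operator of order $r$} is a map $\Lambda=\sum_{j=0}^r\ell_j\delta^j$ with $\ell_j\in K$ and $\ell_r\neq0$. In type (E) we also require that $\Lambda$ be \textit{separable}, i.e., that $\ell_0\neq0$. A valuation on $K$ is \textit{admissible} if it is non-trivial and, in type (E), makes $\sigma$ continuous.
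\end{definition}

We allow $C$ to be finite unless stated otherwise. Operators of order $0$ are bijective, so we take $r\geq1$. The image $\Lambda(K)$ is a $C$-linear subspace of $K$, and we write $x\equiv x'$ if $x-x'\in\Lambda(K)$.

\begin{example}\label{frob}
Let $(K,v)$ be a non-trivially valued field of characteristic $p$ and let $\sigma(x)=x^p$. Then $(K,\sigma)$ is of type (E), the valuation is admissible, and $C=\F_p$. The linear operators of order $r$ are the separable additive polynomials of degree $p^r$.
\end{example}

\begin{definition}
Let $b\in K\setminus C$ and $y\in C$. For a tuple $\bar a$ from $K$, put
$$g_{\bar a,b}(y)=\sum_{j=0}^{r}\frac{a_j}{(1-by)^j}\ \text{ in type (D)},\qquad
g_{\bar a,b}(y)=\sum_{j=0}^{r-1}\frac{a_j}{1-\sigma^j(b)y}\ \text{ in type (E)}.$$
\end{definition}

The denominators do not vanish, because neither $b$ nor any $\sigma^j(b)$ is constant. The number of parameters depends only on $r$.

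\subsection{Reduction of poles}

\begin{Lemm}\label{redD}
Let $(K,\partial)$ be of type (D) and let $b\in K\setminus C$. Let $Q\in K[Y]$ have degree less than $n$. Then there is $\bar a$ such that
$$g_{\bar a,b}(y)\equiv\frac{Q(y)}{(1-by)^n}\qquad\text{for all }y\in C.$$
\end{Lemm}
\begin{proof}
Extend $\partial$ to $K(Y)$ by $\partial Y=0$. Put $u=1/(1-bY)$ and $\beta=\partial b/b\neq0$. Since $bY=1-u^{-1}$, we have
$$\partial u=\beta(u^2-u)\qquad\text{and}\qquad Q(Y)u^n\in K[u].$$
In particular, $K[u]$ is a differential ring. If $h\in K[u]$ has degree $m\geq1$ in $u$ and leading coefficient $\alpha$, then $\partial h$ has degree $m+1$ and leading coefficient $m\beta\alpha$. Hence, for $\alpha\neq0$ and $m\geq1$, the polynomial $\Lambda(\alpha u^m)$ has degree $m+r$ and leading coefficient
$$m(m+1)\cdots(m+r-1)\,\ell_r\beta^r\alpha .$$
As the characteristic is $0$, this is an arbitrary element of $K^\times$. We can therefore cancel the terms of degree greater than $r$ one at a time, and obtain
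$$Q(Y)u^n=\sum_{j=0}^r a_ju^j+\Lambda(h)\qquad\text{for some } a_j\in K,\ h\in K[u].$$
For $y\in C$, the element $1/(1-by)$ satisfies the same differential equation as $u$. So the $K$-algebra map $K[u]\to K$ given by $u\mapsto1/(1-by)$ commutes with $\Lambda$. Applying it to the last identity gives the lemma.
\end{proof}

\begin{Lemm}\label{redE}
Let $(K,\sigma)$ be of type (E) and let $n\geq2$. Let $b\in K$, write $b_j=\sigma^j(b)$, and suppose that $b_0,\dots,b_{n-1}$ are distinct. Let $Q\in K[Y]$ have degree less than $n$. Then there is $\bar a$ such that
$$g_{\bar a,b_n}(y)\equiv\frac{Q(y)}{(1-b_0y)\cdots(1-b_{n-1}y)}\qquad\text{for all }y\in C.$$
\end{Lemm}
\begin{proof}
Since $b_0\neq b_1$ and $\sigma$ is injective, no $b_j$ lies in $C$. By partial fractions, the right-hand side equals $\sum_{j<n}\alpha_j/(1-b_jy)$, with $\alpha_j\in K$ independent of $y$. For $\alpha\in K$ and $y\in C$, we compute
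$$\Lambda\Big(\frac{\alpha/\ell_0}{1-b_jy}\Big)=\frac{\alpha}{1-b_jy}+\sum_{i=1}^r\frac{\ell_i\,\sigma^i(\alpha/\ell_0)}{1-b_{j+i}y}.$$
Modulo $\Lambda(K)$, a term of index $j$ may thus be replaced by terms of indices $j+1,\dots,j+r$, whose numerators are again independent of $y$. We do this successively for $j=0,\dots,n-1$. Only the indices $n,\dots,n+r-1$ remain, and their sum has the form $g_{\bar a,b_n}(y)$.
\end{proof}

\subsection{Uniform definability of finite sets}
For $b\in K\setminus C$, we put
$$S_{\bar a,b}=\{y\in C: g_{\bar a,b}(y)\in\Lambda(K)\}.$$

\begin{Lemm}\label{zeros}
Let $v$ be an admissible valuation, with valuation ring $\Oo$, for which $\Lambda(K)$ is not dense. For every non-zero $P\in C[Y]$, there are $\bar a$ and $b\in K\setminus C$ such that:
\begin{enumerate}[label=(\roman*)]
\item Every root of $P$ in $C$ belongs to $S_{\bar a,b}$.
\item Every element of $S_{\bar a,b}\cap\Oo$ is a root of $P$.
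\end{enumerate}
\end{Lemm}
\begin{proof}
Choose $\varepsilon$ outside the closure of $\Lambda(K)$, so that $\varepsilon\neq0$. There is $\gamma\geq0$ in the value group such that
$$\varepsilon(1+\fm_\gamma)\cap\Lambda(K)=\emptyset,\qquad\text{where }\fm_\gamma=\{x:v(x)>\gamma\}.$$
Note that $1+\fm_\gamma$ is a multiplicative group. Fix $n\geq2$ with $n>\deg P$.

Every element of $K$ is a quotient of two arbitrarily small elements. Hence no neighborhood of $0$ is contained in a proper subfield. In type (D), we may therefore choose $c\in\fm_\gamma\setminus C$, and we put $D(Y)=(1-cY)^n$. In type (E), the set
$$\{c:\sigma^j(c)\in\fm_\gamma\text{ for all }j<n\}$$
is a neighborhood of $0$. We choose $c$ in it which is not fixed by $\sigma^{n!}$. Then the elements $\sigma^j(c)$ with $j<n$ are distinct, and we put $D(Y)=\prod_{j<n}(1-\sigma^j(c)Y)$.

Apply Lemma \ref{redD} or Lemma \ref{redE} to $c$ and $Q=\varepsilon P$. We get $\bar a$ and $b\in K\setminus C$ with
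$$g_{\bar a,b}(y)\equiv P(y)\cdot\frac{\varepsilon}{D(y)}\qquad\text{for all }y\in C.$$
This proves (i). If $y\in C\cap\Oo$, then $D(y)\in1+\fm_\gamma$, so $\varepsilon/D(y)\notin\Lambda(K)$. Since $P(y)\in C$ and $\Lambda(K)$ is a $C$-subspace, the right-hand side lies in $\Lambda(K)$ only if $P(y)=0$. This proves (ii).
\end{proof}

We now remove the reference to the valuation ring.

\begin{Prop}\label{finite}
For each of the two types and each $r\geq1$, there is an existential $L_\delta$-formula $\phi_r(y;\bar z)$ with the following property. Let $(K,\delta)$ be an operator field of that type. Suppose that some linear operator of order $r$ has non-dense image for some admissible valuation. Then every finite subset of $C$ equals $\phi_r(K;\bar z)$ for some tuple $\bar z$ from $K$.
\end{Prop}
\begin{proof}
Let $\bar z$ list the coefficients of $\Lambda$ and two sets of parameters $(\bar a,b)$ and $(\bar a',b')$. Let $\phi_r(y;\bar z)$ say that $b,b'\notin C$ and that
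$$y\in S_{\bar a,b}\quad\wedge\quad\big(y=0\ \vee\ y^{-1}\in S_{\bar a',b'}\big).$$
After clearing denominators, this is an existential formula depending only on the type and on $r$.

Given a finite set $F\subseteq C$, choose $(\bar a,b)$ and $(\bar a',b')$ by Lemma \ref{zeros} for the polynomials
$$P=\prod_{x\in F}(Y-x)\qquad\text{and}\qquad P'=\prod_{x\in F\setminus\{0\}}(Y-x^{-1}).$$
Every element of $F$ satisfies $\phi_r$, by part (i) of that lemma. Conversely, suppose that $y$ satisfies $\phi_r$. If $y\in\Oo$, then $P(y)=0$ by part (ii). Otherwise $y^{-1}\in\Oo$, and so $P'(y^{-1})=0$. In both cases $y\in F$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

\begin{fact}[Trakhtenbrot \cite{Tra}]\label{trakh}
In the language with one binary relation symbol, no recursive set of sentences contains all logically valid sentences and omits all sentences which fail in some finite structure.
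\end{fact}

\begin{Lemm}\label{graphs}
Fix the type and $r$. There is a computable map $\theta\mapsto\theta^*$, from sentences about one binary relation to $L_\delta$-sentences, such that:
\begin{enumerate}[label=(\roman*)]
\item If $\theta$ is logically valid, then so is $\theta^*$.
\item If $\theta$ fails in a structure of size $n$, then $\theta^*$ fails in every $(K,\delta)$ as in Proposition \ref{finite} with $|C|\geq n^4$.
\end{enumerate}
\end{Lemm}
\begin{proof}
To parameters $\bar z,\bar z',e$ we attach the structure with universe $\phi_r(K;\bar z)$, in which $x$ is related to $y$ when $\phi_r(x+ey;\bar z')$ holds. Let $\theta^*$ say that, for all parameters making the universe non-empty, this structure satisfies $\theta$. Then (i) is clear.

For (ii), take a counterexample $(F,R)$ to $\theta$ with $F\subseteq C$ and $|F|=n$. Fewer than $n^4$ elements have the form $(x-x')/(y'-y)$ with $x,x',y,y'\in F$ and $y\neq y'$. Choose $e\in C$ not of this form. Then $(x,y)\mapsto x+ey$ is injective on $F^2$. By Proposition \ref{finite}, there are $\bar z$ and $\bar z'$ defining $F$ and $\{x+ey:(x,y)\in R\}$ respectively. The attached structure is $(F,R)$.
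\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
In both cases $(K,\delta)$ is an operator field, the valuation is admissible, and $C$ is infinite. Let $T$ be a set of sentences true in $(K,\delta)$ which contains all logically valid ones. By Lemma \ref{graphs}, the set $\{\theta:\theta^*\in T\}$ contains all valid sentences and omits all sentences with a finite counterexample. By Fact \ref{trakh}, this set is not recursive, and hence neither is $T$.
\end{proof}

\section{Undecidability of $\Fpt$ with Frobenius as $p\to\infty$}
Throughout this section, $\sigma$ is interpreted in each field of characteristic $p$ as $x\mapsto x^p$.

\subsection{Arbitrary families of valued fields}

\begin{Theo}\label{families}
For each prime $p$, let $K_p$ be a non-trivially valued field of characteristic $p$. Suppose there is $r$ such that, for infinitely many $p$, some separable additive polynomial of degree $p^r$ has non-dense image in $K_p$. Then the asymptotic $L_\sigma$-theory of the $K_p$ is undecidable.
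\end{Theo}
\begin{proof}
By Example \ref{frob}, Lemma \ref{graphs} applies to infinitely many $K_p$, with the same $r$ and with $C=\F_p$. If $\theta$ is valid, then $\theta^*$ holds in every $K_p$. If $\theta$ has a finite counterexample, then $\theta^*$ fails in infinitely many $K_p$. We conclude by Fact \ref{trakh}.
\end{proof}

\begin{cor}\label{henselian}
For each prime $p$, let $K_p$ be a non-trivially valued henselian field of characteristic $p$. Suppose that the asymptotic $L_\sigma$-theory of the $K_p$ is decidable. Then for each $r$ and all sufficiently large $p$, every separable additive polynomial of degree $p^r$ is surjective on $K_p$. In particular, almost all $K_p$ are Artin-Schreier closed.
\end{cor}
\begin{proof}
Let $\Lambda(z)=\sum_{j=0}^r\ell_jz^{p^j}$ with $\ell_0\neq0$. If $c\neq0$ is small enough, the substitution $z=cw/\ell_0$ turns $\Lambda(z)=c$ into
$$w+\sum_{j\geq1}m_jw^{p^j}=1,\qquad\text{with all } v(m_j)>0.$$
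This has a solution by Hensel's lemma. So $\Lambda(K_p)$ is an open subgroup, hence closed, and it is dense only if it is all of $K_p$. Now apply Theorem \ref{families}.
\end{proof}

\begin{example}
For each $p$, let $k_p$ be any field of characteristic $p$. The equation $z^p-z=t^{-1}$ defines a proper separable extension of $k_p(\!(t)\!)$, so it has no solution in the perfect hull either. Thus both the fields $k_p(\!(t)\!)$ and their perfect hulls have an undecidable asymptotic $L_\sigma$-theory.
\end{example}

\subsection{Coding functions on $\F_p$}
Let $K=\Fpt$, with maximal ideal $\fm$, and let $\wp=\sigma-1$. We have $\fm\subseteq\wp(K)$ by Hensel's lemma. We also have $\F_p\cap\wp(K)=\{0\}$, because $\F_p$ is algebraically closed in $K$. Consider the existential formula $\chi(y,c;a,b)$ given by
$$\sigma y=y\ \wedge\ \sigma c=c\ \wedge\ \sigma b\neq b\ \wedge\ \exists z\,\big((\sigma z-z+c)(1-by)=a\big).$$
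For given $a,b,y$, at most one $c$ satisfies it. So $\chi$ defines a partial function $f_{a,b}:\F_p\to\F_p$, $y\mapsto c$.

\begin{Lemm}\label{functions}
Every function $f:\F_p\to\F_p$ equals $f_{a,b}$ for some $a,b\in\Fpt$.
\end{Lemm}
\begin{proof}
Represent $f$ by a polynomial $P\in\F_p[Y]$ of degree less than $p$. Apply Lemma \ref{redE} to $\Lambda=\wp$, $n=p$, the element $t$ and $Q=P$. It gives $a\in K$ such that, with $b=t^{p^p}$,
$$\frac{a}{1-by}\equiv\frac{P(y)}{\prod_{j<p}(1-t^{p^j}y)}\pmod{\wp(K)}\qquad\text{for all }y\in\F_p.$$
The right-hand side lies in $f(y)+\fm\subseteq f(y)+\wp(K)$.
\end{proof}

In particular, the sets $\{y:\chi(y,0;a,b)\}$ are exactly the subsets of $\F_p$. So the monadic second-order theory of the field $\F_p$ translates into the $L_\sigma$-theory of $\Fpt$, by a translation which does not depend on $p$.

\subsection{Proof of Theorem \ref{thmA}}
We identify $\F_p$ with $\{0,\dots,p-1\}$. The two arguments below follow Hrushovski's treatment of intervals in prime fields \cite[\S2]{Hr2}.

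\begin{fact}[Matiyasevich \cite{Mat}]\label{mrdp}
Call a finite system of equations of the forms $x_i=1$, $x_i+x_j=x_k$ and $x_ix_j=x_k$ a \textit{basic system}. Every recursively enumerable subset of $\N^d$ is a coordinate projection of the set of solutions in $\N$ of a basic system. In particular, solvability of basic systems in $\N$ is undecidable.
\end{fact}

\begin{Prop}\label{eae}
There is a computable map sending each basic system $E$ to an $\exists\forall\exists$-sentence $\rho_E$ of $L_\sigma$, such that the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $E$ has a solution in $\N$.
\item $\Fpt\models\rho_E$ for all sufficiently large $p$.
\item $\Fpt\models\rho_E$ for some $p$.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $(*)_p$ be the statement that there are sets $I,J\subseteq\F_p$ such that:
\begin{enumerate}
\item $E$ has a solution in the field $\F_p$ with all coordinates in $I$.
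\item $1\in I$, and each of $I,J$ contains $y-1$ whenever it contains $y\neq0$.
\item $I\cdot I\subseteq J$ and $J\cap(-J)=\{0\}$.
\end{enumerate}
Suppose that $E$ has a solution in $\N$ bounded by $N\geq1$. Then $I=[0,N]$ and $J=[0,N^2]$ witness $(*)_p$ for all $p>2N^2$.

Conversely, assume $(*)_p$. By (2) and (3), we have $I=[0,N]$ and $J=[0,M]$ with $1\leq N\leq M<p/2$. For $x,y\leq N$, the integer product $xy$ is at most $M$. This follows by induction on $y$: if $xy\leq M$ and $y<N$, then $x(y+1)\leq M+N<p$, and the residue of $x(y+1)$ lies in $J$. Both sides of each equation of $E$ are therefore integers in $[0,p)$. So the solution in (1) is a solution in $\N$.

It remains to express $(*)_p$. By Lemma \ref{functions}, we may represent $I$ and $J$ as the zero sets of total functions $f_{a,b}$ and $f_{a',b'}$. We quantify existentially over $a,b,a',b'$ and the solution of $E$, and then universally over $y,y'\in\F_p$. Last, we use $\chi$ to assert the existence of the finitely many function values that are needed, including $f_{a,b}(y)$ and $f_{a',b'}(y)$. Conditions (1)--(3) are quantifier-free in these values.
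\end{proof}

\begin{Prop}\label{sigma2}
The asymptotic $L_\sigma$-theory of the fields $\Fpt$ is $\Sigma^0_2$-hard.
\end{Prop}
\begin{proof}
We have $x\leq y$ if and only if $y$ lies in every subset of $\F_p$ which contains $x$ and contains $z+1$ whenever it contains $z\neq-1$. So the ordering of $\{0,\dots,p-1\}$ is definable uniformly in $p$. The same is then true for the graphs of integer addition and multiplication on this set. Indeed, $x+y=z$ holds in $\N$ if and only if it holds in $\F_p$ and $x\leq z$. Likewise, $xy=z$ holds in $\N$ if and only if it holds in $\F_p$ and $xw\leq x(w+1)$ for all $w<y$, with products taken in $\F_p$.

Let $X\subseteq\N$ be a $\Sigma^0_2$ set. By Fact \ref{mrdp}, there is a basic system $E(x,m,\bar w)$ such that
$$x\in X\iff\exists m\,\forall n\ R(x,m,n),$$
where $R(x,m,n)$ says that no tuple $\bar w$ with entries at most $n$ solves $E(x,m,\bar w)$. Fix $x$ and put
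$$\mu(N)=\min\big(\{m<N:R(x,m,n)\text{ for all }n<N\}\cup\{N\}\big).$$
The function $\mu$ is non-decreasing. It is eventually constant if $x\in X$, and it tends to infinity otherwise. Writing $p'$ for the prime preceding $p$, we get that $x\in X$ if and only if $\mu(p)=\mu(p')$ for almost all $p$.

For $p>\max(x,2)$, the equality $\mu(p)=\mu(p')$ says that $R(x,\mu(p'),n)$ holds for all $n<p$. This only involves integers below $p$. By the first paragraph, it is expressed in $\Fpt$ by an $L_\sigma$-sentence which is independent of $p$ and computable from $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The $\exists\forall\exists$-fragment is undecidable by Fact \ref{mrdp} and Proposition \ref{eae}. By Proposition \ref{sigma2}, the full theory is $\Sigma^0_2$-hard. It is therefore not recursively enumerable and has no recursive axiomatization.
\end{proof}

\begin{rem}\label{fixedp}
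For a fixed $p$, the field $\Fpt$ has two natural definable operators with non-dense image, and each misses exactly one hypothesis of Theorem \ref{thmB}.
\begin{enumerate}[label=(\roman*)]
\item For $\sigma-1$, the constant field is finite. Proposition \ref{finite} still holds, but it only produces sets of size at most $p$. The hypothesis is needed in general: the tame field $\F_p(\!(t^\Q)\!)$ is decidable \cite{Kuh}, although the image of $\sigma-1$ is not dense in it.
\item For $d/dt$, the constant field is infinite but the characteristic is not $0$. The proof of Lemma \ref{redD} breaks down because $(1-by)^p$ is a constant.
\end{enumerate}
\end{rem}

\section{Power series fields with an operator}

\subsection{Hahn fields}\label{hahnsec}
Let $k$ be a field of characteristic $0$ and let $\Gamma\neq0$ be an ordered abelian group. A derivation of $k$ makes $K=k(\!(t^\Gamma)\!)$ a \textit{Hahn differential field}. A pair of automorphisms of $k$ and $\Gamma$ makes it a \textit{Hahn difference field}. The operators are
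$$\partial\Big(\sum c_\gamma t^\gamma\Big)=\sum\partial(c_\gamma)t^\gamma,\qquad
\sigma\Big(\sum c_\gamma t^\gamma\Big)=\sum\sigma(c_\gamma)t^{\sigma(\gamma)}.$$
We regard $k$ and $\Gamma$ as equipped with their given operators. We call $k$ \textit{linearly surjective} if $\sum_j\ell_j\delta^j$ maps $k$ onto $k$ whenever the $\ell_j\in k$ are not all zero.

\begin{fact}\label{ake}
If $k$ is linearly surjective and both $k$ and $\Gamma$ are decidable, then $(K,v,\delta)$ is decidable.
\end{fact}

This is the usual consequence of the Ax-Kochen-Ershov theorems for these fields. For derivations, see \cite{Sca} and \cite[Chapter 8]{ADH}. For automorphisms, see \cite{DO}, and \cite{BMS,AvdD} when the action on $\Gamma$ is trivial.

\begin{proof}[Proof of Theorem \ref{thmC}]
One direction is Fact \ref{ake}. Conversely, suppose that $(K,v,\delta)$ is decidable. Then so are $k$ and $\Gamma$, since they are interpretable without parameters.

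Assume that some $\Lambda=\sum_j\ell_j\delta^j$, with coefficients in $k$ not all zero, omits a value $\varepsilon\in k$ on $k$. In the difference case, we compose $\Lambda$ on the right with a negative power of $\sigma$ to arrange that $\ell_0\neq0$. This does not change its image. The total residue map $\res:\sum c_\gamma t^\gamma\mapsto c_0$ is $k$-linear and commutes with $\delta$. Hence
$$\res(\Lambda z)=\Lambda(\res z)\neq\varepsilon\qquad\text{for all }z\in K.$$
So $\Lambda(K)$ is disjoint from the open set $\{x:v(x-\varepsilon)>0\}$. The constant field contains $\Q$, and in the difference case $\sigma$ is continuous. Theorem \ref{thmB} now shows that $(K,\delta)$ is undecidable, which is a contradiction.
\end{proof}

\subsection{An example from complex dynamics}

\begin{cor}
Let $g$ be a non-constant holomorphic germ at $0$ with $g(0)=0$, no iterate of which is the identity. Then the field of meromorphic germs at $0$ is undecidable in $L_\sigma$, where $\sigma(f)=f\circ g$. The same holds for $k(\!(t)\!)$, where $k$ has characteristic $0$ and $g\in tk[\![t]\!]\setminus\{0\}$ has infinite order under composition.
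\end{cor}
\begin{proof}
Let $e=v(g)\geq1$. Then $v(\sigma f)=e\,v(f)$, so $\sigma$ is continuous. It has infinite order and fixes $\Q$. Let $\Res$ denote the coefficient of $t^{-1}$. Writing $f$ as $\Res(f)\,t^{-1}$ plus a derivative, we see that
$$\Res\big(g'\cdot\sigma(f)\big)=e\Res(f).$$
Hence $\Res$ vanishes on the image of $\Lambda=g'\sigma-e$. This image is therefore disjoint from $t^{-1}+\Oo$, and Theorem \ref{thmB} applies.
\end{proof}

\subsection{An example from $p$-adic analysis}
In the next example, the role of the total residue map is played by Tate's normalized trace \cite{Tat}.

\begin{cor}
Let $K$ be $\Q_p(\mu_{p^\infty})$ or its completion, and let $\sigma$ be an element of infinite order of $\operatorname{Gal}(\Q_p(\mu_{p^\infty})/\Q_p)$. Then $K$ is undecidable in $L_\sigma$.
\end{cor}
\begin{proof}
For $x\in\Q_p(\mu_{p^\infty})$, let $\tau(x)\in\Q_p$ be the average of the conjugates of $x$. The map $\tau$ is $\Q_p$-linear and $\tau\circ\sigma=\tau$. It sends a root of unity of $p$-power order to $1$, $-1/(p-1)$ or $0$. These roots of unity span the valuation ring over $\Z_p$, so $\tau(\Oo)\subseteq\Z_p$. In particular, $\tau$ extends continuously to the completion.

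Now $\tau$ vanishes on $(\sigma-1)K$ and maps $1+p\Oo$ into $1+p\Z_p$. So $(\sigma-1)K$ is not dense. Since $\sigma$ is an isometry fixing $\Q_p$, Theorem \ref{thmB} applies.
\end{proof}

\end{document}
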